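\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}

\let\epsilon\varepsilon
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\opt}{\mathrm{OPT}}
\DeclareMathOperator{\val}{w}
\DeclareMathOperator{\tow}{tow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp asymptotics for the online bounded space\\ hypercube bin packing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
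  Hypercube bin packing asks for a packing of a list of $d$-dimensional
  hypercubes into as few unit hypercubes as possible.  Let $\rho_d$ be the
  best asymptotic performance ratio achievable by online bounded space
  algorithms.  Epstein and van Stee (2005) proved that $\rho_d=O(d/\log d)$,
  and Kohayakawa, Miyazawa and Wakabayashi (2021) proved that
  $\rho_d\geq d/(10\log d)$ for large~$d$.  We determine both the leading
  constant and the second-order term:
  \[
    \rho_d=\frac{d}{\log d}+(2+o(1))\frac{d\log\log d}{(\log d)^2}.
  \]
  The lower bound comes from a random construction that is guided by
  congruences.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Bin packing is one of the standard problems on which online algorithms are
studied, and its geometric versions have a large literature of their own; see
the survey of \citet{CKPT17}.  This paper is about the version in which the
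items are hypercubes of high dimension and the algorithm may keep only a
bounded number of bins available.  We find the asymptotic value of its optimal
performance ratio (Theorem~\ref{thm:main}).  We begin with the definitions and
the earlier results.

An instance of the \emph{$d$-hypercube bin packing problem} ($d$-CPP) is a
list $L$ of $d$-dimensional hypercubes of side at most~$1$, called
\emph{items}.  The items have to be placed in copies of $[0,1]^d$, called
\emph{bins}, with their edges parallel to the axes and with disjoint
interiors.  The least number of bins that suffices is denoted by $\opt(L)$.
Allowing arbitrary boxes as items gives the \emph{$d$-dimensional bin packing
problem} ($d$-BPP).

An \emph{online} algorithm receives the items one at a time and fixes the bin
and the position of each item before it sees the next.  A bin is \emph{open}
from the moment it receives its first item until the algorithm \emph{closes}
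it, and a closed bin is never used again.  The algorithm has \emph{bounded
space} if the number of simultaneously open bins is bounded independently of
the input.  Writing $\cA(L)$ for the number of bins that an algorithm $\cA$
uses on~$L$, its \emph{asymptotic performance ratio} is
\[
  \cR_{\cA}^\infty=\limsup_{n\to\infty}\,
  \sup\left\{\frac{\cA(L)}{\opt(L)}:\opt(L)=n\right\}.
\]
We study
\[
  \rho_d=\inf\{\cR_{\cA}^\infty:\cA\text{ is an online bounded space
  algorithm for $d$-CPP}\}.
\]

In dimension one, \citet{LL85} showed that $\rho_1=\Pi_\infty\approx1.691$,
the upper bound being given by their \textsc{Harmonic} algorithms.  For
$d$-BPP the corresponding ratio is $\Pi_\infty^d$, by the work of \citet{CV93}
and \citet{ES05}.  For $d$-CPP, \citet{ES05} designed an optimal algorithm and
showed that $\rho_d$ lies between $\Omega(\log d)$ and $O(d/\log d)$;
numerical bounds for $2\leq d\leq7$ appear in \citet{ES07}.  The order of
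magnitude was settled by \citet{KMW21}.  They proved that
$\rho_d\geq d/(10\log d)$ for large~$d$, and remarked that their constants can
be optimized to give $(1/4-o(1))d/\log d$.  To our knowledge this is the best
lower bound so far.  Here and below, $\log$ is the natural logarithm.

We prove that $\rho_d\sim d/\log d$.  More precisely, we show that
\begin{equation}
  \label{eq:intro}
  \rho_d=\frac{d}{\log d-2\log\log d+O(\log^*d\cdot\log\log^*d)},
\end{equation}
where $\log^*$ is the iterated logarithm.  The upper bound is a careful
evaluation of the algorithm and weight function of \citet{ES05}.  The main
work is in the lower bound.  As in \citet{Yao80} and \citet{LL85}, it is
enough to construct a single bin of large weight.  We take from \citet{KMW21}
the idea of describing such a bin by codes with gaps, and of deleting the few
codewords that cause overlaps.  In their construction, items of different
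sizes are separated only next to a wall of the bin.  Our new ingredient is
that they can also be separated at many points in the interior, provided the
integers that index their sizes are congruent modulo a large number.  A short
hierarchy of moduli makes this usable for almost all sizes at once.

Our construction also has a consequence for the \emph{selfish $d$-hypercube
bin packing game}.  In the notation of Section~\ref{sec:notation}, Lemma~4 of
\citet{KMW17} says that the asymptotic price of anarchy of this game is at
least the weight of any $\epsilon$-packing in which every index $k$ that
occurs satisfies $\epsilon\leq1/(k-1)$.  By Lemma~\ref{lem:central} below, the
price of anarchy is therefore at least $(1-o(1))d/\log d$.  The bound
indicated in that paper is $(1/4-o(1))d/\log d$.

\section{Notation and the volume of homogeneous packings}
\label{sec:notation}

We write $[k]=\{1,\dots,k\}$.  Let $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$,
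and let $\log^*d$ be the least $i$ with $\tow(i)\geq d$.  Throughout the paper
$d$ is larger than a suitable absolute constant, and
\begin{equation}
  \label{eq:parameters}
  \lambda=\log d-2\log\log d,\qquad S=\frac d\lambda,\qquad h=\log^*d .
\end{equation}
Note that $d=\ee^\lambda(\log d)^2$ and $S\leq d/2$.  The following terminology
is that of \citet{KMW21}.

\begin{definition}[$\epsilon$-packings and their weight]
  Let $\epsilon>0$.  An \emph{$\epsilon$-packing} is a finite family $\cU$ of
  pairwise disjoint, open, axis-parallel hypercubes in $[0,1]^d$, each of side
  $(1+\epsilon)/k$ for some integer $k\geq2$.  We call $k$ the \emph{index} of
  such a hypercube.  If $\nu_k(\cU)$ members of $\cU$ have index~$k$, then the
  \emph{weight} of $\cU$ is
  \[
    \val(\cU)=\sum_{k\geq2}\frac{\nu_k(\cU)}{(k-1)^d}.
  \]
\end{definition}

The normalization is explained by a standard observation.

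\begin{fact}
  \label{fact:grid}
  A bin holds at most $(k-1)^d$ items of side greater than $1/k$.
\end{fact}
\begin{proof}
  Each such item has a point of $\{1/k,\dots,(k-1)/k\}^d$ in its interior.
\end{proof}

A bin with $(k-1)^d$ hypercubes of index~$k$ is called a \emph{homogeneous
packing}.  It has weight~$1$, and as $\epsilon\to0$ its occupied volume tends
to
\[
  \gamma_k=(1-1/k)^d,
\]
which increases with~$k$.  The parameter $S$ is chosen so that the homogeneous
packings of index at most~$S$ have enough volume to fill a bin.

\begin{fact}
  \label{fact:volume}
  If $d$ is large enough, then $\sum_{2\leq k\leq S}\gamma_k\geq1$.
\end{fact}
\begin{proof}
  Let $s=\lfloor S\rfloor$ and $\alpha=d/(s-1)=\lambda+O(\lambda^2/d)$.  Since
  $\gamma_k=(1+1/(k-1))^{-d}\geq\ee^{-d/(k-1)}$, we have
  \[
    \sum_{k=2}^s\gamma_k\geq\int_0^{s-1}\ee^{-d/u}\,\mathrm{d}u
    =d\,\ee^{-\alpha}\int_0^\infty\frac{\ee^{-y}}{(\alpha+y)^2}\,\mathrm{d}y
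    \geq\frac{d\,\ee^{-\alpha}}{(\alpha+1)^2}.
  \]
  Here we substituted $u=d/(\alpha+y)$ and then used Jensen's inequality.  For
  large $d$ we have $\alpha+1\leq\log d-1$.  The last expression is then at
  least $\ee^{-O(\lambda^2/d)}(1-1/\log d)^{-2}$, which exceeds~$1$ for
  large~$d$.
\end{proof}

\section{The packing lemma and the main theorem}
\label{sec:main}

By Fact~\ref{fact:volume}, volume alone prevents us from merging the
homogeneous packings of all indices up to~$S$ into one bin.  Informally, our
central lemma says that volume is almost the only obstacle: they can be merged
once a very small proportion of their total weight is discarded.

\begin{lemma}[Packing lemma]
  \label{lem:central}
  There are absolute constants $C$ and $d_0$ such that, whenever $d\geq d_0$
  and $0<\epsilon\leq d^{-2}$, there is an $\epsilon$-packing $\cU$ with all
  indices at most $S$ and
  \[
    \val(\cU)\geq S-C\,\frac{d\,h\log h}{(\log d)^2}.
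  \]
\end{lemma}

We prove Lemma~\ref{lem:central} in Section~\ref{sec:proof}.  For the upper
bound we use the procedure of \citet{ES05} for small items, which is also
described in \citet[Section~2]{EM21}.  This is the only result that we quote
without proof in establishing the main theorem.

\begin{lemma}[Epstein and van Stee]
  \label{lem:small}
  For every positive integer $m$ there is an online algorithm that packs
  $d$-hypercubes of side at most $1/m$ with at most $m$ open bins, in such a
  way that the items in each closed bin have total volume at least
  $(m^d-1)/(m+1)^d$.
\end{lemma}

\begin{theorem}[Main Theorem]
  \label{thm:main}
  There are absolute constants $C$ and $d_0$ such that, for all $d\geq d_0$,
  \[
    \frac{d}{\log d-2\log\log d}
    -C\,\frac{d\,\log^*d\cdot\log\log^*d}{(\log d)^2}
    \;\leq\;\rho_d\;\leq\;\frac{d}{\log d-2\log\log d}.
  \]
  In particular, \eqref{eq:intro} holds, and
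  \[
    \rho_d=\frac{d}{\log d}+(2+o(1))\frac{d\log\log d}{(\log d)^2}.
  \]
\end{theorem}

\begin{proof}
  \emph{Lower bound.}  We use the usual argument of \citet{LL85}.  Let $\cA$
  be an algorithm that keeps at most $M$ bins open, and let $\cU$ be given by
  Lemma~\ref{lem:central}.  Let $\cI_N$ be the list of all items in $N$ copies
  of~$\cU$, sorted by index.  Then $\opt(\cI_N)\leq N$, and
  $\opt(\cI_N)\to\infty$ as $N\to\infty$.

  By Fact~\ref{fact:grid}, $\cA$ spreads the items of index $k$ over at least
  $N\nu_k(\cU)/(k-1)^d$ bins.  At most $M$ of these bins were opened before
  the first item of index $k$ arrived.  There are fewer than $d$ indices, so
  $\cA(\cI_N)\geq N\val(\cU)-Md$.  Letting $N\to\infty$ gives
  $\cR_{\cA}^\infty\geq\val(\cU)$, as required.

  \emph{Upper bound.}  Consider the following algorithm $\cA$ of \citet{ES05}.
  An item has \emph{type}~$k$, where $2\leq k\leq d$, if its side lies in
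  $(1/k,1/(k-1)]$.  It is \emph{small} if its side is at most $1/d$.  For each
  type $k$ the algorithm keeps one bin, which it fills with $(k-1)^d$ items
  arranged in a grid and then closes.  Small items are packed by
  Lemma~\ref{lem:small} with $m=d$, so their closed bins have occupied volume
  at least $(1-d^{-d})/\ee\geq1/4$.  At most $2d$ bins are open at any time.

  Give weight $(k-1)^{-d}$ to an item of type~$k$, and give a small item four
  times its volume as weight.  Every closed bin has weight at least~$1$.  We
  claim that any set of items that fits in one bin has weight at most~$S$.
  This gives $\cA(L)\leq S\cdot\opt(L)+2d$, and hence $\rho_d\leq S$.

  Fix such a set and let $s=\lfloor S\rfloor$.  For $2\leq k\leq s$, let $y_k$
  be the total weight of its items of type~$k$; by Fact~\ref{fact:grid},
  $y_k\leq1$.  Let $y$ be the total weight of its remaining items.  The ratio
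  of volume to weight is at least $\gamma_k$ for an item of type~$k$.  For a
  small item it is $1/4\geq\ee^{-\lambda}\geq\gamma_s$.  Thus, by
  Fact~\ref{fact:volume},
  \[
    \sum_{k=2}^s\gamma_ky_k+\gamma_sy\leq1\leq\sum_{k=2}^s\gamma_k .
  \]
  It follows that
  $\gamma_sy\leq\sum_{k=2}^s\gamma_k(1-y_k)\leq\gamma_s\sum_{k=2}^s(1-y_k)$.
  Hence $y+\sum_{k=2}^sy_k\leq s-1$, which proves the claim.
\end{proof}

\section{Proof of Lemma~\ref{lem:central}}
\label{sec:proof}

Fix $0<\epsilon\leq d^{-2}$.  In Section~\ref{sec:placing} we reduce the
construction of $\cU$ to a problem about codes.  In Section~\ref{sec:codes} we
construct codes for the indices in one interval, which already gives the
leading constant.  In Section~\ref{sec:assembly} we combine several intervals
to obtain the second-order term.

\subsection{Placing hypercubes around gaps}
\label{sec:placing}

Let $2\leq k\leq d/2$.  For $v\in[k]$, the \emph{$v$th $k$-cell} is the
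interval $((v-1)/k,v/k)$.  In each coordinate we leave out one cell and
slightly stretch the other $k-1$.

\begin{definition}[Intervals and gaps]
  For $g\in[k]$ and $v\in[k]\setminus\{g\}$, let
  \[
    I_k(v;g)=
    \begin{cases}
      \left(\dfrac{(v-1)(1+\epsilon)}k,\ \dfrac{v(1+\epsilon)}k\right)
      &\text{if }v<g,\\[2.5ex]
      \left(\dfrac{(v-1)(1+\epsilon)}k-\epsilon,\
        \dfrac{v(1+\epsilon)}k-\epsilon\right)
      &\text{if }v>g.
    \end{cases}
  \]
  The corresponding \emph{gap} is
  \[
    G_k(g)=\left(\frac{(g-1)(1+\epsilon)}k,\
      \frac{g(1+\epsilon)}k-\epsilon\right).
  \]
\end{definition}

The gap is non-empty because $\epsilon<1/k$.  For fixed~$g$, the gap and the
$k-1$ intervals $I_k(v;g)$ are pairwise disjoint subsets of $(0,1)$, and each
$I_k(v;g)$ has length $(1+\epsilon)/k$.  The endpoints of $I_k(v;g)$ are within
$\epsilon$ of those of the $v$th cell, and the endpoints of $G_k(g)$ are within
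$\epsilon$ of those of the $g$th cell.

To compare different indices, we name a cell by a point of its closure.  For
$x\in[0,1]$, put
\[
  c_k(x)=\min\{\lfloor kx\rfloor+1,\,k\}.
\]

\begin{definition}[Anchors]
  Let $2\leq\ell<k$.  A point $x\in[0,1]$ is an \emph{anchor} for $(\ell,k)$
  if either $x\in\{0,1\}$, or $(k-\ell)x\in\ZZ$ and $kx\notin\ZZ$.
\end{definition}

At an anchor, an interval of the smaller hypercubes fits inside the gap of the
larger ones (see Figure~\ref{fig:anchor}).

\begin{fact}
  \label{fact:anchor}
  Let $x$ be an anchor for $(\ell,k)$, where $2\leq\ell<k\leq d/2$.  Then
  \[
    I_k(c_k(x);g)\subset G_\ell(c_\ell(x))
    \qquad\text{for every }g\in[k]\setminus\{c_k(x)\}.
  \]
\end{fact}
\begin{proof}
  Note that $1/(k\ell)>2\epsilon$.  If $x=0$, then both intervals start
  at~$0$.  Their right endpoints are within $\epsilon$ of $1/k$ and $1/\ell$
  respectively, and $1/\ell-1/k\geq1/(k\ell)$, so the inclusion holds.  If
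  $x=1$, then both intervals end at~$1$ and the same argument applies.

  Otherwise $kx$ and $\ell x$ have the same fractional part $\theta\neq0$.  As
  $\theta$ is an integer multiple of $1/(k-\ell)$, both $\theta$ and
  $1-\theta$ are at least $1/(k-\ell)$.  The $k$-cell and the $\ell$-cell that
  contain $x$ are
  \[
    \left(x-\frac\theta k,\ x+\frac{1-\theta}k\right)
    \quad\text{and}\quad
    \left(x-\frac\theta\ell,\ x+\frac{1-\theta}\ell\right).
  \]
  The first lies inside the second, with a margin on each side of at least
  \[
    \frac1{k-\ell}\left(\frac1\ell-\frac1k\right)=\frac1{k\ell}>2\epsilon .
  \]
  The inclusion therefore survives when each endpoint moves by at
  most~$\epsilon$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=10cm,y=1cm]
    \foreach \v in {1,2,4,5}
      \draw[fill=black!12] ({(\v-1)/5},1) rectangle ({\v/5},1.5);
    \foreach \v in {1,2,3,5,6}
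      \draw[fill=black!12] ({(\v-1)/7},0.2) rectangle ({\v/7},0.7);
    \draw[fill=black!45] ({3/7},0.2) rectangle ({4/7},0.7);
    \draw[thick] (0,1.7) -- (0,0) node[below] {$0$};
    \draw[thick] (1,1.7) -- (1,0) node[below] {$1$};
    \draw[dashed] (0.5,1.7) -- (0.5,0) node[below] {$x=1/2$};
    \node[left] at (0,1.25) {$\ell=5$};
    \node[left] at (0,0.45) {$k=7$};
  \end{tikzpicture}
  \caption{The point $1/2$ is an anchor for $(5,7)$.  The dark interval
    $I_7(4;7)$ lies in the gap $G_5(3)$.}
  \label{fig:anchor}
\end{figure}

The next two definitions adapt the gapped and separated codes of \citet{KMW21}
to gaps in arbitrary positions.

\begin{definition}[Codes]
  Let $D$ be a finite set of coordinates.  For $a\in[0,1]^D$, let
  \[
    W_k(a)=\prod_{i\in D}\bigl([k]\setminus\{c_k(a_i)\}\bigr).
  \]
  A \emph{$k$-code on $D$} consists of a \emph{gap vector} $a^{(k)}\in[0,1]^D$
  and a set of \emph{words} $L_k\subset W_k(a^{(k)})$.  Its \emph{density} is
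  $|L_k|/(k-1)^{|D|}$.
\end{definition}

\begin{definition}[Separated families]
  Let $K$ be a finite set of integers, all at least~$2$, and let $\cL$ consist
  of a $k$-code on $D$ for each $k\in K$.  For $\ell<k$ in~$K$, a word
  $w\in W_k(a^{(k)})$ \emph{avoids}~$\ell$ if there is $i\in D$ such that
  \[
    a^{(\ell)}_i\text{ is an anchor for }(\ell,k)
    \qquad\text{and}\qquad w_i=c_k\bigl(a_i^{(\ell)}\bigr).
  \]
  We call $\cL$ \emph{separated} if, for all $\ell<k$ in~$K$, every word of
  $L_k$ avoids~$\ell$.  The \emph{weight} $\val(\cL)$ is the sum of the
  densities of its codes.
\end{definition}

\begin{lemma}
  \label{lem:codes_to_packing}
  Let $\cL$ be a separated family on $[d]$ indexed by $K\subset[2,d/2]$.  Then
  there is an $\epsilon$-packing of weight $\val(\cL)$ with all indices
  in~$K$.
\end{lemma}
\begin{proof}
  For $k\in K$ and $w\in L_k$, take the hypercube
  \[
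    Q_k(w)=\prod_{i=1}^dI_k\bigl(w_i;c_k(a_i^{(k)})\bigr)\subset[0,1]^d ,
  \]
  which has index~$k$.  We only need to check that these hypercubes are
  pairwise disjoint.  Two distinct words of $L_k$ differ in some coordinate,
  and in that coordinate their hypercubes have disjoint projections.  Now let
  $\ell<k$, $u\in L_\ell$ and $w\in L_k$.  Let $i$ be a coordinate witnessing
  that $w$ avoids~$\ell$.  By Fact~\ref{fact:anchor}, the $i$th projection of
  $Q_k(w)$ lies in the gap $G_\ell(c_\ell(a_i^{(\ell)}))$.  The $i$th
  projection of $Q_\ell(u)$ is disjoint from this gap.
\end{proof}

\subsection{Separated families from congruences}
\label{sec:codes}

We first explain the idea.  Suppose that the gaps of $\ell$ and $k$ in some
coordinate are chosen independently among $p$ anchors.  A random letter for
$k$ then falls in the gap of $\ell$ with probability $(1-1/p)/(k-1)$, so we
want $p$ to be large.  Only the points $0$ and $1$ are anchors for all pairs,
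but indices that are congruent modulo a large number share many more.  We
therefore use $0$ and $1$ only to separate residue classes modulo a small
number.  This takes few coordinates, because all indices in a class can be
given the same gaps and be avoided together.  Inside each class we now have
more anchors, with which we separate residue classes modulo a much larger
number, and so on.

\begin{lemma}[Codes for one interval]
  \label{lem:interval}
  Let $z\geq3$ be an integer, and let $T\geq2$ and $1\leq n\leq d$ be real
  numbers.  Let $K\subset[2,T]$ be a set of integers, none divisible by $2^z$,
  any two of which differ by less than~$n$.  If $D$ is a finite set with
  \begin{equation}
    \label{eq:budget}
    |D|\geq T(\log n+5hz),
  \end{equation}
  then there is a separated family on $D$, indexed by~$K$, of weight at least
  $(1-h\ee^{-z})|K|$.
\end{lemma}

\begin{proof}
  \emph{The moduli.}  Let $\beta_1=z$ and $\beta_{t+1}=2^{\beta_t-1}$.  This
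  sequence is strictly increasing, and $\beta_t\geq\tow(t-1)+2$ by induction.
  Let $b=\max\{z,\lceil\log_2n\rceil\}$, and let $r$ be the least index with
  $\beta_r\geq b$.  Since $\tow(h-1)\geq\log_2d$, we have $r\leq h$.  Put
  $b_0=0$, $b_t=\beta_t$ for $1\leq t<r$, and $b_r=b$.  Set $q_t=2^{b_t}$.
  Then $q_0=1$, $q_1=2^z$, each $q_t$ divides the next, and
  \begin{equation}
    \label{eq:qr}
    \log n\leq\log q_r\leq\log n+z.
  \end{equation}

  \emph{The anchors and the blocks of coordinates.}  Let
  \[
    X_0=\{0,1\}\qquad\text{and}\qquad
    X_t=\{j/q_t: 0<j<q_t,\ j\text{ odd}\}\quad(1\leq t<r).
  \]
  For $0\leq t<r$, write $p_t=|X_t|\geq2$ and $\Delta_t=\log(q_{t+1}/q_t)$, and
  define
  \[
    \mu_t=\frac{p_t}{p_t-1}(\Delta_t+z)=\Delta_t+z+\frac{\Delta_t+z}{p_t-1}.
  \]
  We have $\Delta_0\leq z$.  For $t\geq1$ we have
  $p_t=2^{b_t-1}\geq b_{t+1}$, and so $\Delta_t\leq b_{t+1}-b_t\leq p_t-1$.  In
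  both cases $\mu_t\leq\Delta_t+3z$.  By \eqref{eq:qr} and~\eqref{eq:budget},
  \[
    \sum_{t=0}^{r-1}\lceil T\mu_t\rceil
    \leq T\bigl(\log q_r+r(3z+1)\bigr)\leq T(\log n+5hz)\leq|D|.
  \]
  Hence we may fix disjoint sets $B_0,\dots,B_{r-1}\subset D$ with
  $|B_t|\geq T\mu_t$.

  \emph{The codes.}  For every $0\leq t<r$, every $i\in B_t$ and every residue
  $u$ modulo $q_{t+1}$, choose a point $\xi_i(u)\in X_t$ uniformly at random,
  all choices being independent.  For $k\in K$, define
  \[
    a_i^{(k)}=\xi_i(k\bmod q_{t+1})\qquad\text{for }i\in B_t,
  \]
  and let $a_i^{(k)}=0$ if $i$ lies in none of the blocks.  Let $L_k$ consist
  of all words of $W_k(a^{(k)})$ that avoid every $\ell\in K$ with $\ell<k$.
  The resulting family is separated by definition.

  \emph{The densities.}  Fix $k\in K$.  After choosing the points $\xi_i(u)$,
  choose $w\in W_k(a^{(k)})$ uniformly at random.  The expected density of the
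  $k$-code equals $\PP(w\in L_k)$.

  Let $\ell\in K$ with $\ell<k$.  Since $0<k-\ell<n\leq q_r$, there is a unique
  $0\leq t<r$ such that $k-\ell$ is divisible by $q_t$ but not by $q_{t+1}$.
  Call $(t,\,\ell\bmod q_{t+1})$ the \emph{label} of~$\ell$.  The second entry
  is congruent to $k$ modulo~$q_t$, so for each $t$ at most
  $q_{t+1}/q_t=\ee^{\Delta_t}$ labels occur.  Fix a label $(t,u)$ that occurs.
  We need two observations.
  \begin{enumerate}
  \item[(i)] \emph{Every $x\in X_t$ is an anchor for $(\ell,k)$, for every
      $\ell$ with this label.}  This is clear for $t=0$.  If $t\geq1$ and
    $x=j/q_t$ with $j$ odd, then $(k-\ell)x\in\ZZ$.  Also $kx\notin\ZZ$,
    because $2^z$ divides $q_t$ but does not divide~$k$.
  \item[(ii)] \emph{The map $c_k$ is injective on $X_t$.}  For $t=0$ we have
    $c_k(0)=1\neq k=c_k(1)$.  For $t\geq1$, the occurrence of the label forces
    $q_t<k$, so distinct points of $X_t$ are more than $1/k$ apart.
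  \end{enumerate}

  For $i\in B_t$, let $E_i$ be the event that $w_i=c_k(\xi_i(u))$.  By~(i), if
  some $E_i$ occurs, then $w$ avoids all $\ell$ with label $(t,u)$
  simultaneously.  Since $u\not\equiv k\pmod{q_{t+1}}$, the points $\xi_i(u)$
  and $a_i^{(k)}$ are independent, and they differ with probability $1-1/p_t$.
  When they differ, (ii) shows that $c_k(\xi_i(u))$ is one of the $k-1$ equally
  likely values of~$w_i$.  When they coincide, $E_i$ cannot occur.  Therefore
  \[
    \PP(E_i)=\frac{1-1/p_t}{k-1}\geq\frac{1-1/p_t}{T}.
  \]
  The random choices belonging to different coordinates are independent, so
  \[
    \PP(\text{no }E_i\text{ with }i\in B_t\text{ occurs})
    \leq\exp\bigl(-(1-1/p_t)\mu_t\bigr)=\ee^{-\Delta_t-z}.
  \]
  Summing over the labels gives $\PP(w\notin L_k)\leq r\ee^{-z}\leq h\ee^{-z}$.
  Thus the expected weight of the family is at least $(1-h\ee^{-z})|K|$, and
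  some choice of the points $\xi_i(u)$ achieves this bound.
\end{proof}

\begin{remark}
  \label{rem:leading}
  Lemma~\ref{lem:interval} is enough for the leading constant.  Take $D=[d]$,
  $z=\lceil\log\log d\rceil$ and $n=T=d/(\log d+5hz)$, and let $K$ consist of
  the integers in $[2,T]$ that are not divisible by~$2^z$.  Then
  Lemma~\ref{lem:codes_to_packing} gives an $\epsilon$-packing of weight
  $(1-o(1))d/\log d$.
\end{remark}

\subsection{Assembling the packing $\cU$}
\label{sec:assembly}

To go beyond Remark~\ref{rem:leading}, we cut the range of indices into
intervals whose lengths halve as they approach~$S$.  For an interval close
to~$S$, condition~\eqref{eq:budget} is eased because $n$ is small.  For an
interval far from~$S$, it is eased because $T$ is small.  In either case some
coordinates are left over, and we use them to separate the intervals from one
another.

\begin{proof}[Proof of Lemma~\ref{lem:central}]
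  \emph{The intervals.}  Let $z_*=3+\lceil\log h\rceil$, and let $J$ be the
  largest integer with $2^{-J}\lambda\geq20hz_*$.  For large $d$ we have
  $1\leq J\leq\log_2\lambda$.  Put $T_0=0$, and for $1\leq j\leq J$ put
  \[
    T_j=(1-2^{-j})S,\qquad n_j=T_j-T_{j-1}=2^{-j}S,\qquad
    \sigma_j=2^{-j}\lambda,\qquad z_j=2^{J-j}z_* .
  \]
  By the choice of~$J$,
  \begin{equation}
    \label{eq:sigma}
    60\leq20hz_j\leq\sigma_j<40hz_j .
  \end{equation}
  Note also that $n_j=\sigma_jd/\lambda^2$, that $1\leq n_j\leq d$, and that
  $T_j\geq2$.  Let $K_j$ be the set of integers $k\geq2$ in $(T_{j-1},T_j]$
  that are not divisible by~$2^{z_j}$.

  Choose disjoint sets $A_1,\dots,A_J\subset[d]$ with
  $|A_j|=\lfloor2^{-j}d/4\rfloor$, and let
  \[
    D_j=[d]\setminus(A_j\cup\dots\cup A_J).
  \]

  \emph{Separation inside an interval.}  We have $|D_j|\geq(1-2^{-j-1})d$, and
  so
  \[
    \frac{|D_j|}{T_j}\geq\lambda\,\frac{1-2^{-j-1}}{1-2^{-j}}
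    \geq\lambda(1+2^{-j-1})=\lambda+\frac{\sigma_j}2 .
  \]
  On the other hand,
  $n_j=\sigma_j\ee^\lambda(\log d)^2/\lambda^2\leq\sigma_j\ee^{\lambda+1}$ for
  large~$d$.  Using~\eqref{eq:sigma}, we get
  \[
    \log n_j+5hz_j\leq\lambda+1+\log\sigma_j+\frac{\sigma_j}4
    \leq\lambda+\frac{\sigma_j}2 .
  \]
  Thus Lemma~\ref{lem:interval} applies to $z_j$, $T_j$, $n_j$, $K_j$ and
  $D_j$.  It gives a separated family $(a^{(k)},L_k')_{k\in K_j}$ on $D_j$ of
  weight at least $(1-h\ee^{-z_j})|K_j|$.

  \emph{Separation between intervals.}  For $k\in K_j$, extend the gap vector
  $a^{(k)}$ from $D_j$ to $[d]$ by
  \[
    a_i^{(k)}=
    \begin{cases}
      1&\text{if }i\in A_j,\\
      0&\text{if }i\in A_{j+1}\cup\dots\cup A_J.
    \end{cases}
  \]
  Let $L_k$ consist of the words $w\in W_k(a^{(k)})$ whose restriction to $D_j$
  lies in $L_k'$ and which have $w_i=1$ for at least one $i\in A_j$.  This
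  defines a family $\cL$ on $[d]$ indexed by $K_1\cup\dots\cup K_J$.

  To see that $\cL$ is separated, let $k\in K_j$ and $w\in L_k$, and let
  $\ell<k$ be another index.  If $\ell\in K_j$, then $w$ avoids $\ell$ at a
  coordinate of~$D_j$.  Otherwise $\ell\in K_{j'}$ for some $j'<j$, so
  $a_i^{(\ell)}=0$ for all $i\in A_j$.  The point $0$ is an anchor, and
  $w_i=1=c_k(0)$ for some $i\in A_j$.  Hence $w$ avoids $\ell$ in this case
  too.

  \emph{The weight.}  For $k\in K_j$, the letters allowed in a coordinate of
  $A_j$ are $1,\dots,k-1$.  So the requirement on $A_j$ lowers the density of
  the $k$-code by at most
  \[
    \left(1-\frac1{k-1}\right)^{|A_j|}\leq\ee^{-|A_j|/S}
    \leq\ee^{1-\sigma_j/4}\leq\ee^{-z_j}.
  \]
  Therefore $\val(\cL)\geq\sum_j\bigl(1-(h+1)\ee^{-z_j}\bigr)|K_j|$.

  There are at least $T_J-2=S-n_J-2$ integers in $[2,T_J]$.  At most
  $2^{-z_j}n_j+1$ multiples of $2^{z_j}$ lie in $(T_{j-1},T_j]$, and
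  $|K_j|\leq2n_j$.  Consequently,
  \begin{equation}
    \label{eq:weight}
    \val(\cL)\geq S-n_J-2-J-\sum_{j=1}^Jn_j\bigl(2^{-z_j}+4h\ee^{-z_j}\bigr).
  \end{equation}
  Writing $m=2^{J-j}$, we have $n_j=mn_J$ and $z_j=mz_*\geq3m+\log h$.  The sum
  in~\eqref{eq:weight} is thus at most
  \[
    5n_J\sum_{m\geq1}m8^{-m}=\frac{40}{49}\,n_J .
  \]
  Moreover, $J+2\leq d/\lambda^2\leq n_J$ for large~$d$.
  By~\eqref{eq:sigma}, we conclude that
  \[
    \val(\cL)\geq S-3n_J\geq S-\frac{120\,hz_*\,d}{\lambda^2}.
  \]
  Since $z_*=O(\log h)$ and $\lambda\geq(\log d)/2$, the $\epsilon$-packing
  $\cU$ obtained from $\cL$ by Lemma~\ref{lem:codes_to_packing} has the
  required weight.  All its indices are at most $T_J\leq S$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

The lists $\cI_N$ in the proof of Theorem~\ref{thm:main} do not depend on the
algorithm, and the estimate for $\cA(\cI_N)$ holds for every run.  The lower
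bound therefore also applies to randomized bounded space algorithms, and to
bounded space algorithms that know the whole list but must pack it in the
given order.

Theorem~\ref{thm:main} does not determine the third-order term of~$\rho_d$.
The factor $\log^*d$ in its error term is the number of moduli in
Lemma~\ref{lem:interval}, and the factor $\log\log^*d$ pays for the union bound
over them.  We have not been able to decide whether these factors are
necessary, that is, whether
\[
  \rho_d=\frac{d}{\log d-2\log\log d+O(1)}.
\]

\end{document}
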